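\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times,booktabs,enumerate,natbib}
\usepackage[margin=1.2in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hk}{\hat{k}}
\newcommand{\tran}{{\mathsf{T}}}
\newcommand{\TPR}{\textnormal{TPR}}
\newcommand{\Bern}{\textnormal{Bern}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
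\newtheorem{example}{Example}

\title{Whiteout without knockoffs: what does a fair coin cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knockoff methods control the false discovery rate (FDR) because the signs of their null statistics behave like independent fair coins. Li and Fithian (2021) found designs on which every fixed-$X$ knockoff method is powerless although Bonferroni finds nearly every signal, and traced this ``whiteout'' to the Gaussian noise that the method implicitly adds. We prove that the fair coins themselves force it. In linear and logistic regression, with fixed or random design, any statistics with the coin-flip property, followed by any monotone filter valid under that property at a level below $1/3$, make $O(K+1)$ discoveries in expectation. Here $K$ is the value of an explicit semidefinite program, and for random designs we assume $K \leq n/6$. The bound covers every model-$X$ knockoff sampler, knockoffs guided by the response, and the Benjamini--Hochberg procedure applied to independent $p$-values of any origin. In the Gaussian linear model, this whole class has vanishing power if and only if the best fixed-$X$ knockoff method does. For multiple comparisons to a control we find the exact limiting power of the best coin-flip statistics for Selective SeqStep. Finally, we show that heavily biased coins escape the obstruction. A filter that spot-checks a few random hypotheses controls the FDR in finite samples and has power tending to one above the Bonferroni threshold, on every design.
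\end{abstract}

\section{Introduction}

\subsection{The coin-flip property}\label{sec:coins}

We observe data from a model $\{P_\beta : \beta \in \RR^d\}$ and test $H_j:\beta_j = 0$ for $j = 1,\ldots,d$. Write $d_1$ for the number of nonzero coefficients and $R$ for the number of rejections. The false discovery rate (FDR) is the expected fraction of rejections that are null \citep{bh95}, and the true positive rate (TPR) is the expected fraction of non-nulls that are rejected. Our leading case is the Gaussian linear model $y \sim \cN_n(X\beta,\sigma^2 I_n)$, with least squares estimator $\hbeta \sim \cN_d(\beta,\sigma^2\Sigma)$, where $\Sigma = (X^\tran X)^{-1}$.

The knockoff filter \citep{bc15,cfjl18} reduces the data to two parts. One part, $M$, may be explored without restriction. The other is a vector $B \in \{0,1\}^d$ of signs, where $B_j = 1$ is a \emph{negative} sign and counts against rejecting. The FDR guarantee uses only the following fact about this reduction.

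\begin{definition}\label{def:coin}
A possibly randomized function $(M,B)$ of the data has the \emph{coin-flip property with bias} $\ep \in (0,1)$ if
\begin{equation}\label{eq:coin}
\PP_\beta(B_j = 1 \mid M, B_{-j}) \;\geq\; \ep \qquad \text{for every $\beta$ and every $j$ with $\beta_j = 0$.}
\end{equation}
The coins are \emph{fair} if $\ep = 1/2$, and \emph{exact} if \eqref{eq:coin} is always an equality.
\end{definition}

Fixed-$X$ and model-$X$ knockoff statistics $W$ give exact fair coins, with $M = |W|$ and $B_j = 1\{W_j < 0\}$ (toss a coin if $W_j = 0$). Multiple knockoffs \citep{gz19} give $\ep > 1/2$. The definition does not mention negative controls, and it allows $(M,B)$ to be computed in any way at all.

The usual second stage is \emph{Selective SeqStep}. The analyst uses $M$ to make a list $j_1,j_2,\ldots$ of distinct indices. With $N_k = B_{j_1} + \cdots + B_{j_k}$, let
\begin{equation}\label{eq:seqstep}
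\hk \;=\; \max\{k:\; (1-\ep)(1+N_k) \,\leq\, \alpha\ep\,(k - N_k)\},
\end{equation}
or $\hk = 0$ if there is no such $k$. Among the first $\hk$ entries, those with $B_j = 0$ are rejected. This controls the FDR at level $\alpha$ under \eqref{eq:coin} (Lemma~\ref{lem:fdr}), and for $\ep = 1/2$ it is the knockoff+ filter. Ties in $|W|$ restrict $k$ to a set determined by $M$, which affects none of our arguments.

We want a bound that leaves the second stage free as well.

\begin{definition}\label{def:method}
A \emph{monotone coin-flip method} with bias $\ep$ and level $\alpha$ is a procedure of either of two kinds.
\begin{enumerate}[(i)]
\item It computes $(M,B)$ satisfying \eqref{eq:coin} and rejects a set $\cR(M,B)$ whose size is nonincreasing in each $B_j$. For every fixed value of $M$ and every set of nulls, the rule $\cR$ has FDR at most $\alpha$ when the null signs are i.i.d.\ $\Bern(\ep)$ and the other signs are $0$.
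\item It computes $(M,p)$, where $p_j$ is uniform and independent of $(M,p_{-j})$ whenever $\beta_j = 0$. It rejects a set $\cR(M,p)$ whose size is nonincreasing in each $p_j$ and constant in $p_j$ on $(1-\ep,1]$. For every fixed value of $M$ and every set of nulls, $\cR$ has FDR at most $\alpha$ when the null $p$-values are i.i.d.\ uniform and the others are arbitrary constants.
\end{enumerate}
\end{definition}

The FDR requirement in (i) is met by any rule whose validity follows from \eqref{eq:coin} alone. Selective SeqStep is of kind (i). The Benjamini--Hochberg (BH) procedure at a level below $1-\ep$, applied to independent $p$-values and possibly after screening on $M$, is of kind (ii).

\subsection{Can a better construction avoid whiteout?}

\citet{lf21} showed that fixed-$X$ knockoffs obtain their coins by \emph{whitening}. Noise is added to $\hbeta$ until its covariance is $\sigma^2\Delta$, for a diagonal $\Delta \succeq \Sigma$, and the signs of the result are tested. On some designs the noise overwhelms the signal.

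\begin{example}[Multiple comparisons to control]\label{ex:mcc}
When $d$ treatments are compared with a common control group (the MCC problem), the standardized estimates are $\hbeta \sim \cN_d(\beta,\Sigma)$ with $\Sigma = (1-\rho)I_d + \rho \mathbf{1}\mathbf{1}^\tran$ and $\rho \in (0,1)$. Suppose each nonzero effect equals $\beta_0 = \sqrt{2r\log d}$ with $r > 1$. Bonferroni then has $\TPR \to 1$, while every fixed-$X$ knockoff method makes $O(\log d)$ rejections in expectation.
\end{example}

Li and Fithian asked whether a generalization or hybrid of knockoffs could keep the framework's strengths without this failure. Their discussion also asserts that adding noise is the only way to obtain independent binary $p$-values. Their theorems do not settle either point, since the proofs work with the matrix $\Delta$.

We show that no other construction of fair coins avoids whiteout. The reason is easiest to see in Example~\ref{ex:mcc}, with arbitrary effects in $[0,\beta_0]$. Slide the parameter from $\beta$ to $\beta - \beta_0\mathbf{1}$. The data respond only weakly, since the Kullback--Leibler divergence between the endpoints is at most $\beta_0^2/2\rho$ for every $d$. Yet each coefficient passes through zero on the way, and at that moment its sign must be a coin toss. The hypotheses need not be null at the same moment. We prove that the signs nevertheless carry no more evidence than they could if all the hypotheses were null together at the far endpoint. We also prove that every monotone filter spends a fixed amount of evidence on each discovery. Hence $\EE R = O(1+\beta_0^2/\rho)$.

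For a general design, the relevant quantity is
\begin{equation}\label{eq:K}
K(\beta) \;=\; \max\Big\{ \sum_{j=1}^d \min(1,\,\beta_j^2 w_j) \;:\; w \geq 0,\;\; \diag(w) \preceq G \Big\},
\end{equation}
where $G$ is an information matrix, equal to $X^\tran X/\sigma^2$ in the Gaussian linear model. There $w_j$ corresponds to $1/(\sigma^2\Delta_{jj})$, so $K$ is a soft count of the signals that survive the most favorable whitening. Our main result, Theorem~\ref{thm:main}, implies that every fair monotone coin-flip method with $\alpha < 1/3$ satisfies
\begin{equation}\label{eq:headline}
\EE_\beta R \;\leq\; \frac{41\,K(\beta) + 10}{\kl(\alpha,1/3)},
\end{equation}
whether or not it whitens anything. Here $\kl(a,b)$ is the divergence of $\Bern(a)$ from $\Bern(b)$. As in \citet{lf21}, the analyst may tune the method using the true $\beta$, provided that it remains valid at all other parameter values.

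\subsection{Related work}

The closest result is Theorem 2 of \citet{lf21}, which bounds the power of fixed-$X$ knockoffs with Selective SeqStep. Other power analyses treat particular constructions or statistics \citep{lr19,wj20,klm20,sj22}. \citet{sf22} find asymptotically optimal statistics for a given set of knockoffs. We know of no earlier power bound that holds over all statistics satisfying \eqref{eq:coin}, or over all monotone filters.

Several methods extend the original framework. \citet{st22} apply BH at level $\sqrt\alpha$ to $p$-values from the whitened estimator, after a screening step. \citet{ftmk26} use a perturbed response to guide the knockoff construction, following the screening idea of \citet{bc19}. The latter method and the known-variance version of the former satisfy Definition~\ref{def:method}. Conditional calibration \citep{fl22,lfl22} and averaged $e$-values \citep{rb24} use more than one vector of coins and are not covered. \citet{z26} studies the opposite question to ours, showing how FDR control fails when \eqref{eq:coin} is dropped.

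Our proofs borrow several devices. Alternating small moves of the parameter with resampling steps is the idea behind annealed importance sampling \citep{n01}, and our use of H\"older's inequality resembles the group privacy argument of \citet{bs16}. We round a semidefinite program as in \citet{nrt99}, and select columns by the barrier method of \citet{bss12}. Our constructions split Gaussian data as in \citet{tt18} and \citet{ry23}. Biased coins already appear in \citet{bc15} and in the asymmetric masking of \citet{cf21}, and \citet{ek19} build knockoffs for small batches of variables.

\subsection{Outline of results}

Section~\ref{sec:bounds} proves the crossing inequality (Theorem~\ref{thm:cross}) and derives the uniform power bound from it (Theorem~\ref{thm:main}). Theorem~\ref{thm:converse} is a converse. It shows that $K = o(d_1)$ is necessary and sufficient for all fair monotone methods to fail in the Gaussian linear model.

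Section~\ref{sec:construct} constructs coins that do not come from knockoffs. Theorem~\ref{thm:mcc} gives the exact optimal power of Selective SeqStep in the MCC problem, so the constant in the crossing inequality is sharp. Theorem~\ref{thm:spot} gives a filter with biased coins whose power guarantee does not depend on the correlations. Section~\ref{sec:numbers} evaluates the bounds, Section~\ref{sec:discussion} discusses their scope, and Section~\ref{sec:proofs} contains the remaining proofs.

\section{Bounding the power of coin-flip methods}\label{sec:bounds}

\subsection{Models}

Write $\|v\|_G^2 = v^\tran G v$. We assume that the laws $P_\beta$ are mutually absolutely continuous and that, for some $G \succ 0$ and $\nu \in (0,\infty]$,
\begin{equation}\label{eq:renyi}
\log \EE_{\beta'}\Big[\Big(\frac{dP_\beta}{dP_{\beta'}}\Big)^{r}\Big] \;\leq\; \frac{r(r-1)}{2}\|\beta - \beta'\|_G^2 \quad \text{ whenever $r > 1$ and $r(r-1)\|\beta-\beta'\|_G^2 \leq \nu$.}
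\end{equation}
Auxiliary randomness, including that of a knockoff sampler, counts as part of the data and leaves the likelihood ratio unchanged. An unknown $\sigma$ is held at its true value.

\begin{proposition}\label{prop:glm}
Suppose that, given $X$, the responses are independent with densities $\exp\{T(y_i)\eta_i - a(\eta_i)\}$ with respect to a fixed measure, where $\eta_i = x_i^\tran\beta$ and $a'' \leq h$. For example, $h = 1/\sigma^2$ in linear regression and $h = 1/4$ in logistic regression. Then \eqref{eq:renyi} holds
\begin{enumerate}[(a)]
\item with $G = hX^\tran X$ and $\nu = \infty$, if $X$ is fixed with full column rank;
\item with $G = 2nh\Gamma$ and $\nu = n$, if $x_1,\ldots,x_n$ are i.i.d.\ $\cN_d(0,\Gamma)$ with $\Gamma \succ 0$, for any $n$ and $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $v = \beta - \beta'$. Given $x_i$, the logarithm of the $r$th moment of the $i$th likelihood ratio is
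\[
a(r\eta_i + (1-r)\eta_i') - r\,a(\eta_i) + (r-1)\,a(\eta_i') \;\leq\; \tfrac12 hr(r-1)(x_i^\tran v)^2.
\]
Summing gives (a). For (b), let $t = hr(r-1)v^\tran\Gamma v$, which is at most $1/2$ in the stated range. Averaging over $x_i$ bounds the moment by $(1-t)^{-1/2} \leq e^t$, and $nt = r(r-1)\|v\|_G^2/2$.
\end{proof}

\subsection{The crossing inequality}

For a function of $(M,B)$ and a set $A$, let $\Av_A$ average over i.i.d.\ $\Bern(\ep)$ values of $(B_j)_{j \in A}$, holding the other arguments fixed. If $\Av_A e^F \leq 1$, then $e^F$ is an $e$-value for the hypothesis $\beta_A = 0$, and we think of $F$ as the evidence that the signs provide against it.

\begin{theorem}\label{thm:cross}
Assume \eqref{eq:coin} and \eqref{eq:renyi}. Let $\|\beta - \beta'\|_G^2 \leq \nu$, and let $A \subseteq \{j: \beta_j\beta_j' \leq 0\}$. Suppose $F(M,B)$ is bounded, is nonincreasing in $B_j$ for each $j \in A$, and satisfies $\Av_A e^F \leq 1$ everywhere. Then
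\[
\EE_\beta F(M,B) \;\leq\; \tfrac12\|\beta - \beta'\|_G^2.
\]
If the coins are exact, $F$ need not be monotone.
\end{theorem}

When $\beta_A' = 0$ this is the usual change-of-measure bound. The point of the theorem is that it suffices for the segment from $\beta$ to $\beta'$ to meet each null hyperplane somewhere.

\begin{proof}
Let $\delta = \|\beta-\beta'\|_G$ and $\beta(t) = \beta + t(\beta' - \beta)$. For $g(M,B)$ bounded away from $0$ and $\infty$, define
\[
\Lambda_t(g) = \frac1t \log \EE_{\beta(t)}\, g^t \quad (0 < t \leq 1), \qquad \Lambda_0(g) = \EE_\beta \log g.
\]
We first show that
\begin{equation}\label{eq:move}
\Lambda_s(g) \;\leq\; \Lambda_t(g) + (t-s)\,\delta^2/2 \qquad \text{for } 0 \leq s < t \leq 1.
\end{equation}
For $s > 0$, put $r = t/(t-s)$. Then $r(r-1)\|\beta(s) - \beta(t)\|_G^2 = st\delta^2 \leq \nu$. H\"older's inequality with exponents $t/s$ and $r$, followed by \eqref{eq:renyi}, gives
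\[
\log \EE_{\beta(s)}\, g^s \;=\; \log \EE_{\beta(t)}\Big[g^s\,\frac{dP_{\beta(s)}}{dP_{\beta(t)}}\Big] \;\leq\; \frac st \log \EE_{\beta(t)}\, g^t + \frac{s(t-s)\delta^2}{2}.
\]
Dividing by $s$ gives \eqref{eq:move}. For $s = 0$, Jensen's inequality and \eqref{eq:renyi} with $r \downarrow 1$ give $\mathrm{KL}(P_\beta \,\|\, P_{\beta(t)}) \leq t^2\delta^2/2$. Then \eqref{eq:move} follows from the variational inequality $\EE_\beta \log g^t \leq \mathrm{KL}(P_\beta\,\|\,P_{\beta(t)}) + \log \EE_{\beta(t)}\, g^t$.

Next, if $\beta_j(t) = 0$ and $g$ is nonincreasing in $B_j$, then
\begin{equation}\label{eq:resample}
\Lambda_t(g) \;\leq\; \Lambda_t(\Av_{\{j\}} g).
\end{equation}
Indeed, \eqref{eq:coin} at the parameter $\beta(t)$ gives $\EE_{\beta(t)}\, g^t \leq \EE_{\beta(t)} \Av_{\{j\}}(g^t)$, and concavity gives $\Av_{\{j\}}(g^t) \leq (\Av_{\{j\}} g)^t$. For $t = 0$, use $\log g$ in place of $g^t$. With exact coins the first step is an equality for every $g$.

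For each $j \in A$ choose $t_j \in [0,1]$ with $\beta_j(t_j) = 0$. Start from $g = e^F$ at $t = 0$ and increase $t$ to $1$. Apply \eqref{eq:move} between consecutive crossing times, and at time $t_j$ use \eqref{eq:resample} to replace $g$ by $\Av_{\{j\}} g$. Averaging preserves monotonicity in the other signs, so
\[
\EE_\beta F \;=\; \Lambda_0(e^F) \;\leq\; \Lambda_1(\Av_A e^F) + \delta^2/2 \;\leq\; \delta^2/2. \qedhere
\]
\end{proof}

\subsection{How much evidence does a discovery need?}

Selective SeqStep stops only where the fraction of positive signs exceeds $x_*$, defined below. We will see that it needs evidence $\kappa$ for each discovery, where
\begin{equation}\label{eq:kappa}
x_* = \frac{1-\ep}{1-\ep+\alpha\ep}, \qquad \kappa = \frac{\kl(x_*,1-\ep)}{x_*} \;\geq\; \frac{(1-\alpha)^2\ep}{2}.
\end{equation}
The inequality holds because $\kl(x,1-\ep) = \int_{1-\ep}^x \frac{x-u}{u(1-u)}\,du \geq \frac{(x-1+\ep)^2}{2x\ep}$ for $x \geq 1-\ep$, and $x_* - 1 + \ep = (1-\alpha)\ep x_*$.

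Every other monotone filter also has a positive price. For later use we allow the segment to be random and to miss an exceptional set $E$.

\begin{proposition}\label{prop:price}
Assume \eqref{eq:renyi} and fix $\beta$. Let $(\beta',A)$ be random, finitely valued and independent of the data, with $\|\beta-\beta'\|_G^2 \leq \delta^2 \leq \nu$ and $\beta_j\beta_j' \leq 0$ for all $j \in A$. Suppose $\PP(j \in A) = \theta\, 1\{j \notin E\}$ for a fixed set $E$ and some $\theta > 0$.
\begin{enumerate}[(a)]
\item Let $\ep' = \ep/(1+\ep)$. Every monotone coin-flip method with bias $\ep$ and level $\alpha < \ep'$ satisfies
\[
\kl(\alpha,\ep')\;\EE_\beta R \;\leq\; \frac{\delta^2/2 + \log 2}{\theta} + |E|\log 2.
\]
\item Under \eqref{eq:coin}, Selective SeqStep at any level $\alpha \in (0,1)$ satisfies, for all $a \in (0,1)$,
\[
\kappa\;\EE_\beta R \;\leq\; \frac{\delta^2/2 - \log(1-a)}{a\theta} + |E|\,\ep\log(1/\alpha).
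\]
\end{enumerate}
\end{proposition}

To prove (a) we toss the negative signs a second time and rerun the filter. By monotonicity it rejects at least as many hypotheses as before. The retossed signs look exactly like nulls, so on average they make up at most a fraction $\alpha$ of the new rejections. Had the original signs been noise, that fraction would have been at least $\ep'$. The shortfall is evidence, and Theorem~\ref{thm:cross} limits it. Section~\ref{sec:proofprice} gives the details.

In the MCC problem with effects in $[0,\beta_0]$, take $\beta' = \beta - \beta_0\mathbf{1}$ and $A = \{1,\ldots,d\}$. Since $\mathbf{1}^\tran\Sigma^{-1}\mathbf{1} = d/(1-\rho+\rho d) \leq 1/\rho$, Proposition~\ref{prop:price} applies with
\begin{equation}\label{eq:mccpath}
\theta = 1, \qquad E = \emptyset, \qquad \delta^2 = \beta_0^2/\rho.
\end{equation}

\subsection{Uniform bounds on power}

A general design has no obvious direction in which to slide. The dual of the program \eqref{eq:K} supplies a random one.

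\begin{lemma}\label{lem:round}
For every $\beta$ there are a number $T \geq 0$ and a set $E$ with $T + |E|/2 \leq K(\beta)$, and a finitely valued random pair $(v,A)$, such that
\[
\|v\|_G^2 = 6T, \qquad \beta_j(\beta_j - v_j) \leq 0 \;\text{ for all } j \in A, \qquad \PP(j \in A) = \tfrac{2}{27}\,1\{j \notin E\}.
\]
\end{lemma}

\begin{proof}
The program \eqref{eq:K} is concave, and it is strictly feasible because $G \succ 0$. By strong duality there is a matrix $V \succeq 0$ with
\[
K(\beta) \;=\; \tr(GV) + \sum_j \sup_{x \geq 0}\big\{\min(1,\beta_j^2x) - V_{jj}x\big\} \;=\; \tr(GV) + \sum_{j:\,\beta_j \neq 0}\big(1 - V_{jj}/\beta_j^2\big)_+.
\]
Set $T = \tr(GV)$ and $E = \{j: V_{jj} < \beta_j^2/2\}$, so that $T + |E|/2 \leq K(\beta)$.

Choose an orthogonal $U$ for which $U^\tran V^{1/2}GV^{1/2}U$ is diagonal. Let $v = \sqrt6\,V^{1/2}U\zeta$, with $\zeta$ uniform on $\{-1,1\}^d$. Then $\|v\|_G^2 = 6T$ always. Each $v_j$ is symmetric, with $\EE v_j^2 = 6V_{jj}$ and $\EE v_j^4 \leq 3(\EE v_j^2)^2$. For a non-null $j \notin E$ we have $\beta_j^2 \leq \EE v_j^2/3$, so the Paley--Zygmund inequality gives
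\[
\PP(\beta_jv_j \geq \beta_j^2) \;\geq\; \tfrac12\cdot\tfrac13\big(1-\tfrac13\big)^2 \;=\; \tfrac2{27}.
\]
For null $j$ this probability is one. Obtain $A$ from $\{j \notin E: \beta_jv_j \geq \beta_j^2\}$ by deleting elements at random so that each inclusion probability is exactly $2/27$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:renyi}, and let $\beta$ satisfy $6K(\beta) \leq \nu$.
\begin{enumerate}[(a)]
\item Every monotone coin-flip method with bias $\ep$ and level $\alpha < \ep/(1+\ep)$ satisfies
\[
\EE_\beta R \;\leq\; \frac{41\,K(\beta) + 10}{\kl\big(\alpha,\,\ep/(1+\ep)\big)}.
\]
\item For all $\alpha,\ep \in (0,1)$, Selective SeqStep applied to any statistics obeying \eqref{eq:coin} satisfies
\[
\EE_\beta R \;\leq\; C_\alpha\big\{K(\beta/\sqrt\ep) + 1/\ep\big\}, \qquad C_\alpha = \frac{2\max\{81,\,2\log(1/\alpha)\}}{(1-\alpha)^2}.
\]
\end{enumerate}
\end{theorem}

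\begin{proof}
For (a), apply Proposition~\ref{prop:price}(a) with $\beta' = \beta - v$ from Lemma~\ref{lem:round}. Its right side is $\frac{27}{2}(3T + \log 2) + |E|\log 2 \leq 41K(\beta) + 10$.

For (b), apply Lemma~\ref{lem:round} to $\beta/\sqrt\ep$ and put $\beta' = \beta - \sqrt\ep\,v$. Then $\delta^2 = 6\ep T \leq 6\ep K(\beta/\sqrt\ep) \leq 6K(\beta) \leq \nu$. Proposition~\ref{prop:price}(b) with $a = 1/2$ gives $\kappa\,\EE_\beta R \leq 81\ep T + 19 + |E|\,\ep\log(1/\alpha)$. Now use \eqref{eq:kappa}.
\end{proof}

Part (a) gives \eqref{eq:headline} for all $\ep \geq 1/2$, so multiple knockoffs obey the same bound. For exact coins, part (b) also holds when the list is built interactively, as in AdaPT \citep{lf18}; see Section~\ref{sec:proofprice}.

\begin{example}[Model-$X$ whiteout]
In Proposition~\ref{prop:glm}(b), let $\Gamma^{-1} = (1-\rho)I_d + \rho\mathbf{1}\mathbf{1}^\tran$. The pairwise correlations of the covariates are then only of order $1/d$. Any feasible $w$ has $\sum_j w_j \leq \mathbf{1}^\tran G\mathbf{1}$. So if all $|\beta_j| \leq \beta_0$, then $K(\beta) \leq 2nh\beta_0^2/\rho$. Suppose $\beta_0 = C\sqrt{(\log d)/n} \to 0$, with $C$ any constant. Then model-$X$ knockoffs make $O(\log d)$ discoveries in expectation, however many signals there are. This holds in linear and logistic regression, for every feature statistic and every valid sampler, Gaussian or not.
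\end{example}

\subsection{Which problems are hard for fair coins?}

In the Gaussian linear model, Theorem~\ref{thm:main} is matched by ordinary knockoffs tuned with knowledge of $\beta$ and $\sigma$.

\begin{theorem}\label{thm:converse}
Consider the Gaussian linear model with $n \geq 2d$, and fix $\alpha < 1/3$.
\begin{enumerate}[(a)]
\item Let $z = \Phi^{-1}(1-\alpha/8)$. If every nonzero coefficient has $|\beta_j| \geq 3z\sigma\sqrt{\Sigma_{jj}}$, then some fixed-$X$ knockoff method makes at least $K(\beta)/(48z^2) - 1/\alpha$ true discoveries in expectation.
\item For any sequence of designs and coefficients with $d_1 \to \infty$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K(\beta)/d_1 \to 0$;
\item every sequence of fair monotone coin-flip methods has $\TPR \to 0$;
\item every sequence of fixed-$X$ knockoff methods has $\TPR \to 0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

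Under the condition in (a), whitening is therefore optimal among all ways of producing fair coins, up to multiplicative and additive constants that depend only on $\alpha$.

To connect $K$ with the spectrum, let $\sigma = 1$ and let $\Sigma$ have eigenvalues $\lambda_1 \geq \lambda_2 \geq \cdots$ and leading unit eigenvector $u$. A feasible $w$ has $\sum_j w_ju_j^2 \leq 1/\lambda_1$. Hence, if all $|\beta_j| \leq \beta_0$, then for every $c > 0$,
\begin{equation}\label{eq:spectral}
K(\beta) \;\leq\; \#\{j: \beta_j \neq 0,\; |u_j| < c/\sqrt d\} + \frac{\beta_0^2\,d}{c^2\lambda_1}.
\end{equation}
This identifies the boundary in one-factor problems, and reaching it does not require an oracle.

\begin{cor}\label{cor:factor}
Let $\sigma = 1$ be known and $\alpha < 1/3$. Let $\Sigma$ be a sequence of correlation matrices with $\lambda_2 = O(1)$ and with $\sqrt d\,|u_j|$ uniformly bounded away from $0$ and $\infty$. Suppose $d_1 \to \infty$ and each nonzero $|\beta_j|$ equals $\sqrt{2r\log d}$, with $r > 1$ fixed.
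\begin{enumerate}[(a)]
\item If $\lambda_1 \gg (d/d_1)\log d$, then every fair monotone coin-flip method has $\TPR \to 0$.
\item If $\lambda_1 \ll (d/d_1)\log d$, then one such method, depending only on $\Sigma$, $\alpha$ and $r$, has $\TPR \to 1$.
\end{enumerate}
\end{cor}

For random supports, \citet[Corollary 2]{lf21} show that fixed-$X$ knockoffs already fail when $\lambda_1 \gg \log d$. Between their threshold and ours, the failure comes from choosing $\Delta$ before seeing the data, and screening repairs it. Beyond our threshold no fair monotone method can repair it.

\section{Coin flips without knockoffs}\label{sec:construct}

In this section we observe $\hbeta \sim \cN_d(\beta,\Sigma)$ with $\Sigma$ known.

\subsection{The exact limit in the MCC problem}

With $x_*$ and $\kappa$ as in \eqref{eq:kappa}, define the continuous increasing function
\[
\cost(x) = \begin{cases} \kappa x & 0 \leq x \leq x_*,\\ \kl(x,1-\ep) & x_* \leq x \leq 1.\end{cases}
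\]

\begin{theorem}\label{thm:mcc}
Fix $\alpha,\ep,\rho \in (0,1)$. In the MCC problem, let all nonzero effects equal $\beta_0 > 0$, with $d_1 \to \infty$ and $\beta_0^2/(2\rho d_1) \to \tau \in (0,\infty)$. The supremum of the TPR of Selective SeqStep, over all lists and all statistics satisfying \eqref{eq:coin}, converges to
\[
\max\{x \in [0,1]:\; \cost(x) \leq \tau\}.
\]
In particular, fair coins can achieve $\TPR \to 1$ if and only if $\tau \geq \log 2$.
\end{theorem}

Full power thus costs exactly one bit per discovery. The optimal construction uses the average of the estimates to decide how many signs are positive, and places them at random.

Fixed-$X$ knockoffs do not reach full power for any finite $\tau$. To reject $H_j$ they must guess the sign of a $\cN(\beta_0,\Delta_{jj})$ variable from its absolute value and independent data \citep[Theorem 1]{lf21}. Since $\sum_j 1/\Delta_{jj} \leq 1/\rho$ and $\Phi(\sqrt x)$ is concave, their limiting TPR is at most $\Phi(\sqrt{2\tau})$. At $\tau = \log 2$ this is below $0.89$.

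\subsection{Biased coins avoid whiteout on every design}\label{sec:spot}

Theorem~\ref{thm:main}(b) weakens as $\ep \to 0$, and we now show that the extra room can be used. A small random sample from a list of candidates is enough to estimate the fraction of nulls in it, and only the sampled coordinates need to be whitened.

Fix $\gamma > 0$ and $m \geq 2/\alpha$. Draw $\omega \sim \cN_d(0,\Sigma)$ and form the independent vectors
\begin{equation}\label{eq:split}
Z^{(1)} = \hbeta + \sqrt\gamma\,\omega \sim \cN_d\big(\beta,(1+\gamma)\Sigma\big), \qquad Z^{(2)} = \hbeta - \omega/\sqrt\gamma \sim \cN_d\big(\beta,(1+1/\gamma)\Sigma\big).
\end{equation}
The \emph{spot-check filter} has three stages.

\begin{description}
\item[Stage 1 (exploration).] Using $M = Z^{(1)}$ in any way, choose a list $L$ of length $\ell$, and a direction $\psi_j \in \{-1,1\}$ for each entry. If $\ell < 3m$, reject nothing. Otherwise set $\ep = m/\ell$.
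\item[Stage 2 (spot checks).] Put each $j \in L$ in a set $J$ independently with probability $3\ep$. Add independent Gaussian noise to $Z_J^{(2)}$ to obtain independent variables
\[
\tbeta_j \sim \cN\big(\beta_j,\; |J|\,(1+1/\gamma)\,\Sigma_{jj}\big), \qquad j \in J.
\]
This is possible because a correlation matrix of order $|J|$ has norm at most $|J|$.
\item[Stage 3 (confirmation).] Set $B_j = 1\{\psi_j\tbeta_j \leq 0\}$ on $J$, $B_j = 0$ on $L \setminus J$, and $B_j = 1$ off $L$. Apply Selective SeqStep to $L$ with bias $\ep$.
\end{description}

In the linear model with $n \geq 3d$, the residuals supply all the required noise, so $\sigma$ need not be known.

\begin{theorem}\label{thm:spot}
For every $\Sigma$, every $\beta$ and every exploratory analysis, the following hold.
\begin{enumerate}[(a)]
\item Given $M$, the signs satisfy \eqref{eq:coin} with bias $\ep$. Hence the spot-check filter has FDR at most $\alpha$.
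\item Let $t = \Phi^{-1}(1-\alpha/24)\sqrt{6m(1+1/\gamma)}$. Suppose that $\ell \geq 3m$, and that all but at most $\alpha\ell/24$ entries of $L$ have $\psi_j\beta_j \geq t\sqrt{\Sigma_{jj}}$. Then, with probability at least $1 - 2e^{-\alpha m/12}$ given $M$, all but at most $\alpha m/2$ entries of $L$ are rejected.
\end{enumerate}
\end{theorem}

The signal strength $t$ needed for confirmation depends on neither the dimension nor the correlations.

\begin{cor}\label{cor:spot}
Let $\Sigma$ be any sequence of correlation matrices, and fix $\alpha \in (0,1)$.
\begin{enumerate}[(a)]
\item Suppose $d_1 \to \infty$, the smallest nonzero $|\beta_j|$ tends to infinity at any rate, and $(L,\psi)$ recovers the signed support with $o_p(d_1)$ errors. Then the spot-check filter with fixed $m$ and $\gamma$ has $\TPR \to 1$. If all nonzero $|\beta_j| \geq \sqrt{2r\log d}$ for a fixed $r > 1+\gamma$, thresholding $Z^{(1)}$ gives such a list.
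\item Fix $\rho$ and consider the MCC problem with $d_1$ effects equal to $\beta_0$. There is a constant $C = C(\alpha)$ such that, for $\beta_0 \geq C$ and $C/d_1 \leq \ep \leq 1/3$, the largest expected number of true discoveries of Selective SeqStep under \eqref{eq:coin} is of exact order
\[
\min\{d_1,\; \beta_0^2/\ep\},
\]
with constants depending only on $\alpha$ and $\rho$. The lower bound holds for every correlation matrix.
\end{enumerate}
\end{cor}

Part (a) gives full power in Example~\ref{ex:mcc} and in Corollary~\ref{cor:factor}(a). Part (b) shows that in the MCC problem, nontrivial power forces $\ep = O(\beta_0^2/d_1)$.

\section{Numerical results}\label{sec:numbers}

Table~\ref{tab:mcc} evaluates Proposition~\ref{prop:price}, using \eqref{eq:mccpath}, on the examples in Section 1.3 of \citet{lf21}. Here $\kappa \approx 0.5268$ and $\kl(0.05,1/3) \approx 0.2416$, and we take $a = 0.97$ and $a = 0.996$ in the two columns. Our bound for Selective SeqStep covers all fair coins, yet it is smaller than their simulation bound for fixed-$X$ knockoffs alone.

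\begin{table}[h]
\centering
\caption{Upper bounds on $\EE R$ in the MCC problem with $d = 10^6$, $\beta_0 = \sqrt{2\log d}$ and $\alpha = 0.05$.}\label{tab:mcc}
\vspace{2mm}
\begin{tabular}{@{}llcc@{}}\toprule
Class of methods & Source of bound & $\rho = 0.5$ & $\rho = 0.05$\\\midrule
Fixed-$X$ knockoffs & Simulation in \citet{lf21} & 84 & 865\\
Any fair coins, Selective SeqStep & Proposition~\ref{prop:price}(b) & 61 & 538\\
Any fair monotone coin-flip method & Proposition~\ref{prop:price}(a) & 118 & 1147\\\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:discussion}

\subsection{What a remedy must give up}

When $K \ll d_1$, no improvement of the sampler, the feature statistic or the monotone stopping rule can give fair coins nontrivial power. A remedy must drop one of our assumptions. It can bias the coins, as the spot-check filter does. It can use more of the null distribution than \eqref{eq:coin}, as conditional calibration does. Or it can require \eqref{eq:coin} only approximately, or only for sparse $\beta$. Our proof uses the property along segments that pass through dense parameter values, even when the truth is sparse.

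\subsection{Concluding remarks}

Several questions remain. For filters other than Selective SeqStep, our bound assumes monotonicity and $\alpha < \ep/(1+\ep)$. We prove a converse for fixed designs but not for random ones, and we match the dependence on $\ep$ only in the MCC problem. The constants in Theorem~\ref{thm:spot} are also large. That theorem shows that Selective SeqStep can be made immune to whiteout, and tuning the construction for moderate sample sizes is left open.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:price}}\label{sec:proofprice}

\paragraph{Part (a).} We first construct an enlarged $M'$ and a set $\cR'$ determined by $M'$, with three properties. Write $Q = \sum_{j \in \cR'} B_j / \max\{1,|\cR'|\}$.
\begin{enumerate}
\item $|\cR'| \geq R$.
\item The conditional mean of $Q$, given the original statistics, is at most $\alpha$.
\item $(M',B)$ has the coin-flip property with bias $\ep'$.
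\end{enumerate}

For a method of kind (i), let $B_j' = B_jU_j$ with fresh i.i.d.\ $U_j \sim \Bern(\ep)$. Set $M' = (M,B')$ and $\cR' = \cR(M,B')$. Property 1 holds because $B' \leq B$. Given $(M,B)$, the entries of $B'$ are i.i.d.\ $\Bern(\ep)$ on $\{j: B_j = 1\}$ and zero elsewhere. The false discovery proportion for that null set is $Q$, which gives property 2.

For property 3, let $\beta_j = 0$ and $\pi = \PP_\beta(B_j = 1 \mid M,B_{-j}) \geq \ep$. Conditioning also on $B_{-j}'$ does not change the law of $(B_j,U_j)$. If $B_j' = 1$, then $B_j = 1$. If $B_j' = 0$, the conditional probability that $B_j = 1$ is
\[
\frac{\pi(1-\ep)}{1-\pi\ep} \;\geq\; \frac{\ep(1-\ep)}{1-\ep^2} \;=\; \ep'.
\]

For a method of kind (ii), let $B_j = 1\{p_j > 1-\ep\}$. Form $p'$ by replacing each $p_j > 1-\ep$ with a fresh uniform variable, and set $M' = (M,p')$ and $\cR' = \cR(M,p')$. Raising those $p_j$ to $1$ leaves $R$ unchanged, so property 1 follows from monotonicity. Property 2 follows as before. If $\beta_j = 0$, then $(B_j,p_j')$ is independent of $(M,p_{-j}',B_{-j})$. Moreover $\PP(B_j = 1 \mid p_j')$ equals $\ep'$ if $p_j' \leq 1-\ep$ and equals $1$ otherwise. This gives property 3.

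Now set
\[
\mu = \log\frac{\ep'(1-\alpha)}{\alpha(1-\ep')} > 0, \qquad c = \log\frac{1-\alpha}{1-\ep'} \in (0,\log 2).
\]
Then $e^{c - \mu B_j}$ has mean one under $\Bern(\ep')$, and $c - \mu\alpha = \kl(\alpha,\ep')$. Define
\[
Y_A = \Big(\sum_{j \in A \cap \cR'}(c - \mu B_j)\Big)_+.
\]
As a function of $(M',B)$, this is bounded and nonincreasing in $B$. Since $e^{x_+} \leq 1 + e^x$, we have $\Av_A e^{Y_A} \leq 2$, where the average uses bias $\ep'$. Theorem~\ref{thm:cross} applied to $(M',B)$ gives $\EE_\beta Y_A \leq \delta^2/2 + \log 2$ for each value of $(\beta',A)$.

On the other hand, average over $A$ with everything else fixed. Jensen's inequality and property 1 give
\[
\frac{\EE_A Y_A}{\theta} \;\geq\; \Big(\sum_{j \in \cR' \setminus E}(c - \mu B_j)\Big)_+ \;\geq\; |\cR'|\,(c - \mu Q)_+ - c|E| \;\geq\; R\,(c - \mu Q) - c|E|.
\]
Because $R$ is a function of the original statistics, property 2 shows that the last expression has mean at least $\kl(\alpha,\ep')\,\EE_\beta R - |E|\log 2$. Combining the two bounds proves (a).

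\paragraph{Part (b).} Now let $\mu = \log(1/\alpha)$ and $c = -\log(1-\ep+\alpha\ep)$. Then $e^{c-\mu B_j}$ has mean one under $\Bern(\ep)$, and $c - \mu(1-x_*) = \kl(x_*,1-\ep)$. Also $c \leq \ep\mu$, because $c$ is convex in $\ep$ and the two sides agree at $\ep = 0$ and $\ep = 1$. Define
\[
Y_A = \max_{k \geq 0}\; \sum_{i \leq k:\; j_i \in A}(c - \mu B_{j_i}).
\]
This is bounded and nonincreasing in $B$. When the signs in $A$ are i.i.d.\ $\Bern(\ep)$, Ville's inequality gives $\PP(Y_A \geq y) \leq e^{-y}$, so $\Av_A e^{aY_A} \leq 1/(1-a)$. Theorem~\ref{thm:cross} with $F = aY_A + \log(1-a)$ gives
\[
a\,\EE_\beta Y_A \;\leq\; \delta^2/2 - \log(1-a).
\]
By \eqref{eq:seqstep}, $\hk \leq R/x_*$. Therefore
\[
\sum_{i \leq \hk}(c - \mu B_{j_i}) \;=\; \mu R - (\mu - c)\hk \;\geq\; \frac{c - \mu(1-x_*)}{x_*}\,R \;=\; \kappa R.
\]
Taking $k = \hk$ in $Y_A$ and averaging over $A$ gives $\EE_A Y_A \geq \theta(\kappa R - c|E|)$, which proves (b). \qed

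\paragraph{Interactive lists.} Suppose the coins are exact. Let the analyst start from a candidate set determined by $M$, see its total number of negative signs, and remove candidates one at a time, learning each removed sign. The list is the reverse order of removal. Suppose the signs in $A$ are i.i.d.\ and all other arguments are fixed. Given the total, each newly revealed sign in $A$ is a uniform draw from the candidate signs remaining in $A$. These signs, read in list order, are therefore still i.i.d. Thus Ville's inequality applies as above. Theorem~\ref{thm:cross} needs no monotonicity for exact coins, so part (b) holds unchanged.

\subsection{Proofs of Theorem~\ref{thm:converse} and Corollary~\ref{cor:factor}}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $w$ be feasible in \eqref{eq:K} and positive exactly on a set $L$ of non-nulls. Then $D = 2\sigma^2\diag(w) \preceq 2X^\tran X$, so there is a knockoff matrix with $\tX^\tran\tX = X^\tran X$ and $X^\tran\tX = X^\tran X - D$ \citep{bc15}. For it, $(X - \tX)^\tran y \sim \cN_d(D\beta,2\sigma^2D)$. Treating the true $\beta$ and $\sigma$ as tuning constants, put
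\[
W_j = \frac{\sgn(\beta_j)\,(X_j - \tX_j)^\tran y}{\sigma\sqrt{2D_{jj}}} \quad (j \in L), \qquad W_j = 0 \quad (j \notin L).
\]
These are valid knockoff statistics. At the true parameter, those in $L$ are independent $\cN(|\beta_j|\sqrt{w_j},1)$.

(a) Let $k = K(\beta/3z) \geq K(\beta)/(9z^2)$. If $k < 1$, the claimed bound is negative. Otherwise let $w^\circ$ attain $K(\beta/3z)$, and for non-null $j$ put
\[
x_j = \frac{3z}{|\beta_j|}\,G^{-1/2}e_j, \qquad q_j = \min\Big\{1,\frac{\beta_j^2w_j^\circ}{9z^2}\Big\}.
\]
Then $\|x_j\| \leq 1$, $\sum_j q_j = k$ and $\sum_j q_jx_jx_j^\tran \preceq G^{-1/2}\diag(w^\circ)G^{-1/2} \preceq I_d$. Lemma~\ref{lem:barrier} gives a set $L$ with $|L| \geq k/2$ and $\sum_{j \in L}x_jx_j^\tran \preceq 8I_d$. Hence $w_j = (z^2/\beta_j^2)1\{j \in L\}$ is feasible, and the statistics in $L$ are i.i.d.\ $\cN(z,1)$.

By Markov's inequality, with probability at least $1/2$ at most $\alpha|L|/4$ of them are negative. If $|L| \geq 2/\alpha$, the whole list then passes \eqref{eq:seqstep}, giving at least $3|L|/4$ true discoveries. Whatever the size of $L$, the expected number is thus at least $3|L|/8 - 1/\alpha \geq K(\beta)/(48z^2) - 1/\alpha$.

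(b) Theorem~\ref{thm:main} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose (i) fails, so that $K(\beta) \geq 2\eta d_1$ along a subsequence, for some $\eta > 0$. For an optimal $w$, the set $L = \{j: \beta_j^2w_j \geq \eta\}$ has at least $\eta d_1$ elements. Decrease $w$ so that $\beta_j^2w_j = \eta$ on $L$ and $w_j = 0$ elsewhere. The statistics in $L$ are then i.i.d.\ $\cN(\sqrt\eta,1)$.

Choose $t > 0$ with $\Phi(-t-\sqrt\eta) < \alpha\,\Phi(\sqrt\eta - t)$, which is possible because the ratio of these tails tends to zero. By the law of large numbers, the knockoff+ criterion is met at the threshold $t$ with probability tending to one. Along the subsequence, $\liminf \TPR \geq \eta\,\Phi(\sqrt\eta - t) > 0$, so (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Part (a) follows from \eqref{eq:spectral} and Theorem~\ref{thm:main}. For (b), split the data as in \eqref{eq:split} with $1+\gamma < r$, and set
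\begin{equation}\label{eq:screen}
L = \big\{j: |Z_j^{(1)}| > \sqrt{2(1+\gamma)\log d}\big\}, \qquad \psi_j = \sgn Z_j^{(1)}.
\end{equation}
The expected number of nulls in $L$ is at most $2d\,\Phi(-\sqrt{2\log d}) \to 0$. Each non-null lies in $L$ with the correct direction with probability tending to one, uniformly in $j$.

Add noise to $Z_L^{(2)}$ to obtain $\tbeta_L$ with covariance $(1+1/\gamma)\|\Sigma_{LL}\|\,I$. Set $B_j = 1\{\psi_j\tbeta_j \leq 0\}$ on $L$ and $B_j = 1$ elsewhere. With $M = Z^{(1)}$, these are fair coins. When $L$ contains no null,
\[
\|\Sigma_{LL}\| \;\leq\; \lambda_2 + \lambda_1\|u_L\|^2 \;=\; O(1 + \lambda_1d_1/d) \;=\; o(\log d).
\]
So only $o_p(d_1)$ signs in $L$ are negative, and Selective SeqStep rejects $d_1 - o_p(d_1)$ non-nulls.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mcc}}

\paragraph{Upper bound.} Let $x$ be a subsequential limit of the TPR of some sequence of methods. Apply Proposition~\ref{prop:price}(b) with \eqref{eq:mccpath}, divide by $d_1$, pass to the limit, and let $a \uparrow 1$. This gives $\kappa x \leq \tau$.

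If $x > x_*$, also apply Theorem~\ref{thm:cross} along the same segment, with $A$ the support and $F = \sum_{j \in A}(c - \mu B_j)$. Here $\mu \geq 0$ is arbitrary and $c = -\log(1-\ep+\ep e^{-\mu})$. Rejected hypotheses have $B_j = 0$, so $c - \mu(1-x) \leq \tau$. Since $x > 1-\ep$, the supremum over $\mu$ gives $\kl(x,1-\ep) \leq \tau$. In both cases $\cost(x) \leq \tau$.

\paragraph{Construction.} Fix $\pi \in (0,1]$ and $x \in (x_*,1)$ with $\pi\kl(x,1-\ep) < \tau$. We will achieve $\liminf\TPR \geq \pi x$. This suffices: if $\tau \leq \kappa x_*$, let $x \downarrow x_*$ and $\pi x \to \tau/\kappa$, and otherwise take $\pi = 1$.

Let the list $L$ be a fixed set of $k = \lfloor\pi d_1\rfloor$ true signals, let $M$ be constant, and fix the constant $a = \sqrt{\beta_0}$. Let $\bar Z$ be the mean of $\hbeta$ over $L$, whose variance is $s^2 = \rho + (1-\rho)/k$. Define
\[
T = (\bar Z - a)/s, \qquad C_j = \hbeta_j - \bar Z + \omega \quad (j \in L),
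\]
where $\omega \sim \cN(0,(1-\rho)/k)$ is a single fresh variable. The contrasts $\hbeta_j - \bar Z$ have covariance $(1-\rho)(I_k - \mathbf{1}\mathbf{1}^\tran/k)$ and are independent of $\bar Z$. So at every parameter value $T$ and the $C_j$ are mutually independent, and each $C_j$ has variance $1-\rho$.

Let $S$ be the $\Phi(T)$-quantile of the $\mathrm{Binomial}(k,1-\ep)$ distribution. Let $U \in \{0,1\}^L$ indicate a uniformly random subset of size $S$. Set
\[
U_j' = 1\big\{C_j + a > \sqrt{1-\rho}\;\Phi^{-1}(\ep)\big\}, \qquad B_j = 1 - U_jU_j' \quad (j \in L),
\]
and $B_j = 1$ off $L$.

\paragraph{Validity.} Take any parameter $b \in \RR^d$ with $b_j = 0$ for some $j \in L$, and let $\bar b$ be its mean over $L$.

If $\bar b > a$, then $C_j + a$ has negative mean. Hence $\PP(U_j' = 0) \geq \ep$, independently of $(U,U_{-j}')$.

If $\bar b \leq a$, then $T$ has nonpositive mean, so its density relative to $\cN(0,1)$ is nonincreasing. Were $T$ standard normal, the entries of $U$ would be i.i.d.\ $\Bern(1-\ep)$. Since $S$ is nondecreasing in $T$, it follows that
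\[
\PP(U = u) = f(|u|)\,(1-\ep)^{|u|}\,\ep^{k-|u|}
\]
for a nonincreasing $f$, where $|u| = \sum_i u_i$. Hence $\PP(U_j = 0 \mid U_{-j},U') \geq \ep$.

In each case $B_{-j}$ is a function of the conditioning variables, so \eqref{eq:coin} holds.

\paragraph{Power.} At the true parameter each $C_j$ has mean zero and $a \to \infty$, so only $o_p(k)$ of the $U_j'$ vanish. Also $T = (1+o_p(1))\beta_0/\sqrt\rho$. The standard Gaussian and binomial tail asymptotics give
\[
1 - \Phi(T) = e^{-d_1(\tau + o_p(1))}, \qquad \PP\big(\mathrm{Binomial}(k,1-\ep) \geq xk\big) = e^{-d_1(\pi\kl(x,1-\ep) + o(1))}.
\]
With probability tending to one the first quantity is the smaller, and then $S \geq xk$. The fraction of positive signs in $L$ is therefore at least $x - o_p(1)$. As $x > x_*$, the whole list passes \eqref{eq:seqstep} with probability tending to one, and $\liminf\TPR \geq \pi x$. \qed

\subsection{Proofs of results in Section~\ref{sec:spot}}

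\begin{proof}[Proof of Theorem~\ref{thm:spot}]
(a) Let $j \in L$ be null. Condition on $M$ and on $J \setminus \{j\}$, and let $k = |J \setminus \{j\}|$. The other signs carry some information about whether $j$ was sampled, because their noise level depends on $|J|$. We bound that information.

Fix a pattern of signs on $J \setminus \{j\}$. Let $\pi_0$ and $\pi_1$ be its probabilities when $j \notin J$ and $j \in J$. If $k = 0$, both equal one. Otherwise there are real numbers $x_1,\ldots,x_k$ with
\[
\pi_0 = \prod_{i=1}^k\Phi(x_i), \qquad \pi_1 = \prod_{i=1}^k\Phi(sx_i), \qquad s = \sqrt{k/(k+1)}.
\]
We claim that $\Phi(sx) \geq \sqrt s\,\Phi(x)$ for all $x$. This is immediate for $x \leq 0$. For $x > 0$ it follows from $d\log\Phi(x)/d\log x = x\phi(x)/\Phi(x) \leq 2\phi(1) < 1/2$. Hence $\pi_1/\pi_0 \geq (1+1/k)^{-k/4} \geq e^{-1/4} > 2/3$.

If $j \in J$, then $B_j$ is a fair coin independent of the other signs. So
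\[
\PP\big(B_j = 1 \mid M,\,J \setminus \{j\},\,B_{-j}\big) \;=\; \frac{3\ep\pi_1/2}{3\ep\pi_1 + (1-3\ep)\pi_0} \;\geq\; \frac{3\ep/2}{3/2} \;=\; \ep.
\]
Averaging over $J \setminus \{j\}$ gives \eqref{eq:coin}. Lemma~\ref{lem:fdr}, applied conditionally on $M$, gives FDR control.

(b) Work conditionally on $M$. Since $\EE|J| = 3m$, the Chernoff bound gives $\PP(|J| > 6m) \leq e^{-m}$. Put $q_j = \alpha/24$ if $\psi_j\beta_j \geq t\sqrt{\Sigma_{jj}}$, and $q_j = 1$ otherwise. Given any $J$ with $|J| \leq 6m$, the signs in $J$ are independent with $\PP(B_j = 1) \leq q_j$.

On that event, $N_\ell$ is therefore dominated by a sum of independent $\Bern(3\ep q_j)$ variables. The sum has mean at most $3\ep\cdot\alpha\ell/12 = \alpha m/4$, so it exceeds $\alpha m/2$ with probability at most $e^{-\alpha m/12}$. Finally, if $N_\ell \leq \alpha m/2$, then $1 + N_\ell \leq \alpha m$ and $N_\ell \leq \ep\ell$. Thus
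\[
(1-\ep)(1+N_\ell) \;\leq\; \alpha\ep\ell(1-\ep) \;\leq\; \alpha\ep(\ell - N_\ell),
\]
and $\hk = \ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spot}]
(a) Given $M$, the expected number of sampled entries that are null or wrongly directed is $3m \cdot o_p(1)$. Also $|J| = O_p(1)$ and the signals diverge. So with probability tending to one no sign in $L$ is negative, and all of $L$ is rejected. For the last claim use the list \eqref{eq:screen}, whose analysis involved only marginal distributions.

(b) The upper bound follows from Theorem~\ref{thm:main}(b) and $K(\beta/\sqrt\ep) \leq \beta_0^2/(\rho\ep)$. For the lower bound, take $\gamma = 1$ and $c = 1/\{12\,\Phi^{-1}(1-\alpha/24)^2\}$. Use a fixed list of $\ell = \lfloor\min(d_1,c\beta_0^2/\ep)\rfloor$ true signals, with $\psi_j = 1$ and $m = \ep\ell$. Then $t \leq \beta_0$, and $m \geq 24/\alpha$ if $C$ is large enough. By Theorem~\ref{thm:spot}(b), at least $\ell/2$ entries are rejected with probability at least $1 - 2e^{-2}$.
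\end{proof}

\subsection{Proof of technical lemmas}

Both lemmas use known arguments, which we include for completeness. The first is the leave-one-out argument of \citet{bcs20}.

\begin{lemma}\label{lem:fdr}
Under \eqref{eq:coin}, Selective SeqStep has FDR at most $\alpha$.
\end{lemma}

\begin{proof}
Let $k_j$ be the value of $\hk$ after setting $B_j = 0$. If $j$ is among the first $k_j$ entries, let $1/T_j$ be one plus the number of other negative signs among them. Otherwise let $T_j = 0$. Then $T_j$ is a function of $(M,B_{-j})$. If $j$ is rejected, \eqref{eq:seqstep} gives $1/R \leq \frac{\alpha\ep}{1-\ep}T_j$. By \eqref{eq:coin},
\[
\mathrm{FDR} \;\leq\; \frac{\alpha\ep}{1-\ep}\sum_{j:\,\beta_j = 0}\EE\big[(1-B_j)T_j\big] \;\leq\; \alpha\,\EE\sum_j B_jT_j.
\]
Suppose $B_iT_i$ and $B_jT_j$ are both positive, with $k_i \leq k_j$. Both indices lie among the first $k_j$ entries, so zeroing either sign gives the same count there. Hence $k_i = k_j$. All nonzero terms thus share a cutoff $k$, each equals $1/N_k$, and there are at most $N_k$ of them. So $\sum_j B_jT_j \leq 1$.
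\end{proof}

The second is a weighted form of the Kashin--Tzafriri column selection theorem \citep[see][]{y14}, proved by the method of \citet{bss12}.

\begin{lemma}\label{lem:barrier}
Let $0 < \|x_j\| \leq 1$ and $q_j \in [0,1]$ satisfy $\Theta = \sum_j q_jx_jx_j^\tran \preceq I$ and $k = \sum_j q_j \geq 1$. Then some set $L$ of size $\lceil k/2\rceil$ has $\sum_{j \in L}x_jx_j^\tran \preceq 8I$.
\end{lemma}

\begin{proof}
We choose indices one at a time. After $i$ steps, let $C$ be the sum of the chosen matrices $x_jx_j^\tran$, and let $a = 4 + 4i/k$. We maintain
\[
C \prec aI, \qquad \tr\{\Theta(aI - C)^{-1}\} \leq k/4.
\]
This holds for $i = 0$ because $\tr\Theta \leq k$.

Let $i < k/2$, and put $P = (aI - C)^{-1}$ and $Q = ((a + 4/k)I - C)^{-1}$. These matrices commute and $P \succeq Q$, so
\[
g \;=\; \tr\{\Theta(P - Q)\} \;=\; \tfrac4k\tr(\Theta PQ) \;\geq\; \tfrac4k\tr(Q\Theta Q) \;>\; 0.
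\]
Let $U_j = x_j^\tran Q\Theta Qx_j/g + x_j^\tran Qx_j$. Since $\Theta \preceq I$,
\[
\sum_j q_jU_j \;=\; \frac{\tr(\Theta Q\Theta Q)}{g} + \tr(\Theta Q) \;<\; \frac k4 + \frac k4.
\]
The unchosen indices have total weight at least $k - i > k/2$, so one of them has $U_j < 1$. Add it. Since $x_j^\tran Qx_j < 1$, we have $C + x_jx_j^\tran \prec (a + 4/k)I$. By the Sherman--Morrison formula, the new trace is
\[
\tr(\Theta Q) + \frac{x_j^\tran Q\Theta Qx_j}{1 - x_j^\tran Qx_j} \;\leq\; \tr(\Theta Q) + g \;=\; \tr(\Theta P) \;\leq\; \frac k4.
\]
After $\lceil k/2\rceil \leq k$ steps we have $a \leq 8$.
\end{proof}

\end{document}
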